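# One loop photon-graviton mixing in an electromagnetic field: reduction to QED and the magnetic mixing matrix at all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the one-loop photon-graviton amplitude in an arbitrary constant electromagnetic field is determined, fully off-shell, by two-point functions of flat space QED. It is a Christoffel-like combination of momentum derivatives of the photon polarization tensor, plus one term that depends on the spin in the loop. For a magnetic field we also calculate the on-shell graviton-graviton amplitude. The whole transverse photon-graviton matrix is then evaluated at arbitrary energy and field strength, including its absorptive part, for both scalar and spinor loops.

## 1 Introduction

An external electromagnetic field allows photons and gravitons to turn into each other [1, 2]. For a constant field $F$, the tree level vertex is $-\frac i2\kappa C^{\mu\nu,\alpha}$, where $\kappa$ is the gravitational coupling and

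$$C^{\mu\nu,\alpha}=(F\cdot k)^\alpha\delta^{\mu\nu}+F^{\mu\alpha}k^\nu+F^{\nu\alpha}k^\mu-(F\cdot k)^\mu\delta^{\nu\alpha}-(F\cdot k)^\nu\delta^{\mu\alpha}.\tag{1.1}$$

Bastianelli and Schubert [3] obtained the irreducible one-loop correction $\Pi^{\mu\nu,\alpha}$ as a two-parameter worldline integral. Bastianelli, Nucamendi, Schubert and Villanueva [4] evaluated it on-shell in three regimes: below the pair creation threshold, at zero energy, and for weak fields. They estimated it to be at most a few percent of the tree level vertex. They left open both the region above threshold at general field strength and the graviton-graviton amplitude, which is the remaining entry of the mixing matrix.

Later work added two reducible diagrams, one containing the photon polarization tensor [5] and one containing a tadpole [6]. These are to be added unchanged to our results. To our knowledge, the irreducible amplitude has not been evaluated outside the three regimes of [4], and the graviton-graviton amplitude in a constant field is known only through low energy effective actions [7, 8].

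The photon polarization tensor $\Pi^{\mu\alpha}$ is much better understood. It is known in a general constant field [9], and in a magnetic field it has been resolved into Landau levels [10, 11, 12]. Our first result connects the two amplitudes:

$$\Pi^{\mu\nu,\alpha}=-\frac{i\kappa}{4}\Big(D^\mu\Pi^{\nu\alpha}+D^\nu\Pi^{\mu\alpha}-D^\alpha\Pi^{\mu\nu}\Big)+\Lambda^{\mu\nu,\alpha},\qquad D^\mu\equiv F^{\mu\rho}\frac{\partial}{\partial k^\rho}.\tag{1.2}$$

For a scalar loop $\Lambda$ vanishes on physical graviton polarizations. For a spinor loop it is given by the known vector-axialvector polarization tensor [13]. The Ward identities [3, 6] cannot fix the transverse part of the amplitude, whereas (1.2) does. At zero energy it reduces to the relation with the Euler-Heisenberg Lagrangian given in [4] and attributed there to Gies and Shaisultanov. It is also reminiscent of the tree level relations between graviton and gluon amplitudes of [14].

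The paper is organized as follows. Section 2 derives (1.2), and section 3 projects it on physical polarizations. Section 4 treats the magnetic field: we calculate the graviton-graviton amplitude, evaluate all entries of the matrix at all energies, and analyze the thresholds. Section 5 concerns the electric field, and section 6 contains our conclusions. Appendix A lists the vertices, and appendix B checks our result against the integrals of [4].

## 2 Reduction of the amplitude

We work in Euclidean space with $g=\delta+\kappa h$ and $A=\bar A+a$. Minkowski amplitudes follow by analytic continuation in $k$ and $F$. The effective action is $-\frac14\int\sqrt g\,F^2$ plus

$$\Gamma_{\rm scal}=-{\rm Tr}\ln(-\nabla^2+m^2+\xi R)\qquad{\rm or}\qquad\Gamma_{\rm spin}={\rm Tr}\ln(\gamma\cdot\nabla+m).$$

For $h_{\mu\nu}=\varepsilon_{\mu\nu}e^{ikx}$ and $a_\alpha=\varepsilon_\alpha e^{-ikx}$, its bilinear part per unit volume is $\varepsilon_{\mu\nu}\varepsilon_\alpha\Pi^{\mu\nu,\alpha}$. The other two-point functions are defined in the same way. At tree level

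$$\Pi^{\mu\alpha}_{\rm tree}=k^\mu k^\alpha-k^2\delta^{\mu\alpha},\qquad\Pi^{\mu\nu,\alpha}_{\rm tree}=-\tfrac i2\kappa C^{\mu\nu,\alpha},$$

as in [4]. Direct differentiation shows that these satisfy (1.2) with $\Lambda=0$. The same therefore holds for the charge renormalization counterterm, and it suffices to prove (1.2) for the regularized loop.

### 2.1 Operator identities

We use Schwinger's operator method [15]. Let $P=-i\partial+e\bar A$, so that $[P^\mu,P^\nu]=-ieF^{\mu\nu}$. Let $K(P)$ be either of the propagators

$$G=(P^2+m^2)^{-1},\qquad S=(i\gamma\cdot P+m)^{-1},$$

and write $K_\pm=K(P\pm k/2)$.

By $\langle\cdots\rangle$ we denote the trace per unit volume, summed over Pauli-Villars masses $m_i$ with weights $c_i$. Here $m_0=m$, $c_0=1$, and $\sum_ic_im_i^j=0$ for sufficiently many $j\ge0$. In proper-time form every such trace is a convergent integral over traces of Gaussians times polynomials in $P$. It is therefore cyclic, and invariant under constant shifts of $P$.

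We need three facts. Below, $V$ and $W$ are $k$-independent polynomials in $P$ and $\gamma$.

First, the inversion $x\to-x$ leaves $F$ invariant. It acts as $P\to-P$, $\gamma\to-\gamma$, and exchanges $K_+$ with $K_-$. If $V,W$ have parities $\eta_V,\eta_W$ under it, cyclicity gives

$$\langle VK_-WK_+\rangle=\eta_V\eta_W\langle WK_-VK_+\rangle.\tag{2.1}$$

Likewise $\langle VK_\pm\rangle=\langle VK\rangle=0$ when $V$ is a product of an odd number of Dirac matrices, and $\langle P^\mu G\rangle=0$.

Second, the commutation relation implies $[P^\lambda,K_\pm]=\mp2ieD^\lambda K_\pm$. Inserting this for both propagators, we find

$$2ieD^\lambda\langle VK_-WK_+\rangle=\langle\{P^\lambda,V\}K_-WK_+\rangle-\langle VK_-\{P^\lambda,W\}K_+\rangle.\tag{2.2}$$

Third, if $X^{\mu\nu,\alpha}$ is symmetric in $\mu\nu$, then

$$X^{\lambda\mu,\alpha}+X^{\lambda\alpha,\mu}=R^{\lambda|\mu\alpha}\quad\Longrightarrow\quad X^{\mu\nu,\alpha}=\tfrac12\big(R^{\mu|\nu\alpha}+R^{\nu|\mu\alpha}-R^{\alpha|\mu\nu}\big).\tag{2.3}$$

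This is the usual step that determines the Christoffel symbols from the metric.

### 2.2 Scalar loop

With the vertices of appendix A and $\bar\xi=\xi-\frac14$,

$$\Pi^{\mu\alpha}=4e^2\langle P^\mu G_-P^\alpha G_+\rangle-2e^2\delta^{\mu\alpha}\langle G\rangle,$$

$$\Pi^{\mu\nu,\alpha}=-2e\kappa X^{\mu\nu,\alpha}+2e\kappa\bar\xi\,(k^2\delta^{\mu\nu}-k^\mu k^\nu)\langle G_-P^\alpha G_+\rangle,$$

where $X^{\mu\nu,\alpha}=\frac12\langle\{P^\mu,P^\nu\}G_-P^\alpha G_+\rangle$.

Take $V=P^\mu$ and $W=P^\alpha$ in (2.2), and apply (2.1) to the last term. This gives

$$X^{\lambda\mu,\alpha}+X^{\lambda\alpha,\mu}=\frac{i}{4e}D^\lambda\Pi^{\mu\alpha}.$$

The choice $V=W=1$ gives $\langle G_-P^\alpha G_+\rangle=-\frac{ie}2D^\alpha\langle G_-G_+\rangle$. By (2.3) we obtain (1.2), with

$$\Lambda^{\mu\nu,\alpha}_{\rm scal}=-ie^2\kappa\bar\xi\,(k^2\delta^{\mu\nu}-k^\mu k^\nu)\,D^\alpha\langle G_-G_+\rangle.\tag{2.4}$$

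### 2.3 Spinor loop

Define $\tilde X^{\lambda\mu,\alpha}=\langle P^\lambda\gamma^\mu S_-\gamma^\alpha S_+\rangle$, and let $X^{\lambda\mu,\alpha}$ be its symmetric part in $\lambda\mu$. Then

$$\Pi^{\mu\alpha}=e^2\langle\gamma^\mu S_-\gamma^\alpha S_+\rangle,\qquad\Pi^{\mu\nu,\alpha}=-\tfrac12e\kappa X^{\mu\nu,\alpha}.$$

Equations (2.1) and (2.2) with $V=\gamma^\mu$, $W=\gamma^\alpha$ yield

$$\tilde X^{\lambda\mu,\alpha}+\tilde X^{\lambda\alpha,\mu}=\frac ieD^\lambda\Pi^{\mu\alpha}.\tag{2.5}$$

The antisymmetric part of $\tilde X$ is fixed by Belinfante's relation between the canonical stress tensor and the spin current. With $\gamma^{\lambda\mu}$ and $\gamma^{\rho\lambda\mu}$ the antisymmetrized products, it reads

$$S_+^{-1}\gamma^{\lambda\mu}-\gamma^{\lambda\mu}S_-^{-1}=2i(P^\lambda\gamma^\mu-P^\mu\gamma^\lambda)+ik_\rho\gamma^{\rho\lambda\mu}.$$

Multiply this by $S_-\gamma^\alpha S_+$ and take the trace. The left-hand side leaves single propagators traced with three Dirac matrices, which vanish. Hence $\tilde X=X-\frac14Y$, where

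$$Y^{\lambda\mu,\alpha}=k_\rho\langle\gamma^{\rho\lambda\mu}S_-\gamma^\alpha S_+\rangle=-\epsilon^{\rho\lambda\mu\sigma}k_\rho\langle\gamma_\sigma\gamma_5S_-\gamma^\alpha S_+\rangle.\tag{2.6}$$

Our conventions are $\gamma_5=\gamma^1\gamma^2\gamma^3\gamma^4$ and $\epsilon^{1234}=1$. The last trace is the vector-axialvector polarization tensor, regularized so that the vector current is conserved.

Equation (2.5) now has the form (2.3), with

$$R^{\lambda|\mu\alpha}=\frac ieD^\lambda\Pi^{\mu\alpha}+\frac14\big(Y^{\lambda\mu,\alpha}+Y^{\lambda\alpha,\mu}\big).$$

Since $Y$ is antisymmetric in its first two indices, the solution is (1.2), with

$$\Lambda^{\mu\nu,\alpha}_{\rm spin}=-\frac{e\kappa}8\big(Y^{\mu\alpha,\nu}+Y^{\nu\alpha,\mu}\big).\tag{2.7}$$

No restriction on $k$ or on the constant field has been used.

## 3 On-shell amplitudes

Choose a frame with parallel fields, $F_{12}=B$ and $F_{34}=iE$, in which $k=(0,k_\perp,0,k_4)$. We write $s=-k_4^2$, so that the mass shell is $s=k_\perp^2=\omega^2$. The polarizations of [4] become

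$$\varepsilon^\perp=e_1,\qquad\varepsilon^\parallel=e_3,\qquad\varepsilon^\oplus=e_1e_1-e_3e_3,\qquad\varepsilon^\otimes=e_1e_3+e_3e_1.$$

Only $D^1=B\,\partial/\partial k_\perp$ and $D^3=iE\,\partial/\partial k_4$ enter, and neither moves $k$ out of the $(2,4)$ plane. Thus (1.2) gives

$$\begin{aligned}
\Pi^{\oplus\perp}&=-\tfrac{i\kappa}4\big[D^1(\Pi^{\perp\perp}+\Pi^{\parallel\parallel})-2D^3\Pi^{\perp\parallel}\big]-\tfrac{e\kappa}4Y^{13,3},\\
\Pi^{\otimes\parallel}&=-\tfrac{i\kappa}2D^1\Pi^{\parallel\parallel}-\tfrac{e\kappa}4Y^{13,3},\\
\Pi^{\oplus\parallel}&=\tfrac{i\kappa}4\big[D^3(\Pi^{\perp\perp}+\Pi^{\parallel\parallel})-2D^1\Pi^{\perp\parallel}\big]-\tfrac{e\kappa}4Y^{13,1},\\
\Pi^{\otimes\perp}&=-\tfrac{i\kappa}2D^3\Pi^{\perp\perp}+\tfrac{e\kappa}4Y^{13,1}.
\end{aligned}\tag{3.1}$$

The $Y$ terms are absent for the scalar loop. All derivatives are taken before going on-shell.

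On-shell, $Y$ simplifies. We have

$$k_\rho\gamma^{\rho13}=(k_\perp\gamma^4-k_4\gamma^2)\gamma_5=\frac{k_\perp}{k_4}\,\gamma\cdot k\,\gamma_5 .$$

Moreover $S_+^{-1}\gamma_5+\gamma_5S_-^{-1}=i\gamma\cdot k\,\gamma_5+2m\gamma_5$, and the single-propagator terms again vanish. Therefore

$$Y^{13,\nu}=\frac{2ik_\perp}{k_4}\langle m\gamma_5S_-\gamma^\nu S_+\rangle,\tag{3.2}$$

with $m$ inside the regulator sum. This is the amplitude for a photon to convert into a massless pseudoscalar, and the regulators supply its axial anomaly term.

## 4 The magnetic field case

Now set $E=0$, $b=eB>0$ and $y=k_\perp^2/2b$. The reflection $x_3\to-x_3$ splits the transverse matrix into the blocks $(\perp,\oplus)$ and $(\parallel,\otimes)$. In both blocks the tree level mixing is $i\kappa Bk_\perp$. We denote the ratio of the one-loop to the tree level mixing by $\hat\Pi^{Aa}$. In contrast to [4], we keep its imaginary part.

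### 4.1 Landau level decomposition

For the spinor loop we now use the squared Dirac operator, whose propagator is $G=(P^2+m^2+b\hat\sigma)^{-1}$ with $\hat\sigma=-i\gamma^1\gamma^2$. A *channel* $\mathbf n=(n,\sigma;n',\sigma')$ specifies the Landau levels and spins of the two propagators. Here $\sigma,\sigma'=\pm1$ for spinors and $\sigma=\sigma'=0$ for scalars. We set

$$M^2=m^2+(2n+1+\sigma)b,\qquad M'^2=m^2+(2n'+1+\sigma')b,$$

$$\Delta_{\mathbf n}=uM^2+(1-u)M'^2-u(1-u)s.$$

The operator $U=e^{ik_\perp P_1/b}$ shifts $P_2$ by $k_\perp$. For vertices $V,W$ built from $P_1$, $P_3$ and Dirac matrices, the transverse shifts in $\langle VG_-WG_+\rangle$ can therefore be absorbed by $V\to VU^{-1}$ and $W\to WU$. Up to a constant phase, the matrix element of $U$ between Landau levels is the familiar form factor

$$f=\sqrt{\frac{n_<!}{n_>!}}\;y^{|n-n'|/2}e^{-y/2}L_{n_<}^{|n-n'|}(y),$$

where $n_<$ and $n_>$ are the smaller and larger of $n,n'$. We write $f_j=(b\,\partial/\partial k_\perp)^jf$. Since $P_1U=-ib\,\partial U/\partial k_\perp$, a factor $P_1^j$ gives $i^jf_j$ in $V$ and $(-i)^jf_j$ in $W$.

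Each level has density $b/2\pi$. The Gaussian integral over $P_4$ and $p\equiv P_3$ gives $1/4\pi T$, where $T$ is the total proper time, and replaces $p^2\to1/2T$, $p^4\to3/4T^2$. Every amplitude below is thus specified by a *density* $\rho_{\mathbf n}(p)$, an even polynomial in $p$. Writing

$$\frac b{8\pi^2}\rho_{\mathbf n}(p)=r_{\mathbf n0}+2r_{\mathbf n1}p^2+\tfrac43r_{\mathbf n2}p^4,$$

the amplitude is the integral $\int_0^\infty dT\int_0^1du$ of

$$q(T,u)=\sum_{\mathbf n}\sum_{j=0}^2r_{\mathbf nj}\,T^{-j}e^{-T\Delta_{\mathbf n}}.\tag{4.1}$$

This sum can be done in closed form. Let

$$z=bT,\qquad v=1-2u,\qquad\chi_v=\frac{\cosh zv}{\sinh z},\qquad\bar A=\chi_v-\chi_1,\qquad\phi=y\bar A+\tfrac14sT(1-v^2).$$

From here on $\bar A$ denotes this function, which is $\bar A^+_{B12}$ of [4]. The thermal two-point function of $U$ for a harmonic oscillator is

$$\sum_{n,n'}f(k_\perp)f(k'_\perp)\,e^{-z[(2n+1)u+(2n'+1)(1-u)]}=\frac1{2\sinh z}\exp\Big[\frac{2k_\perp k'_\perp\chi_v-(k_\perp^2+k_\perp'^2)\chi_1}{4b}\Big].$$

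Differentiate this and set $k_\perp'=k_\perp$. With $\zeta=k_\perp\bar A/2$, the sum over $n,n'$ in (4.1) amounts to

$$\begin{aligned}
&f_0^2\to1,\qquad f_0f_1\to\zeta,\qquad f_1^2\to\zeta^2+\tfrac b2\chi_v,\qquad f_0f_2\to\zeta^2-\tfrac b2\chi_1,\\
&f_1f_2\to\zeta\big(\zeta^2-\tfrac b2\chi_1+b\chi_v\big),\qquad f_2^2\to\big(\zeta^2-\tfrac b2\chi_1\big)^2+2b\zeta^2\chi_v+\tfrac{b^2}2\chi_v^2.
\end{aligned}\tag{4.2}$$

Each expression is multiplied by $e^{\phi-m^2T}/2\sinh z$, and by $e^{-\sigma z}$ if $\sigma'=\sigma$ or $e^{\sigma zv}$ if $\sigma'=-\sigma$.

### 4.2 The photon-graviton amplitude

To evaluate (3.2), write $S=(m-i\gamma\cdot P)G$. Only the terms linear in $m$ survive the Dirac trace. For a single mass,

$$\langle\gamma_5S_-\gamma^3S_+\rangle=-im\langle\gamma\cdot k\,\gamma_5G_-\gamma^3G_+\rangle=-mk_4\langle\hat\sigma G_-G_+\rangle=\frac{bk_4}{4\pi^2m}I,$$

$$I=m^2\int_0^\infty dT\int_0^1dv\,e^{\phi-m^2T}.$$

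The last step uses (4.2). Pseudoscalar-vector loops of this type are known; see for example [16]. Since $I\to1$ as $m\to\infty$, the regulators replace $I$ by $I-1$. Equation (3.1) then becomes

$$\boxed{\;\hat\Pi^{\otimes\parallel}=Z_\parallel+\mathcal A,\qquad\hat\Pi^{\oplus\perp}=\tfrac12(Z_\perp+Z_\parallel)+\mathcal A,\qquad Z_a=-\frac{\partial\Pi^{aa}}{\partial k_\perp^2}\Big|_s\;}\tag{4.3}$$

where $\Pi^{aa}$ is the renormalized one-loop photon amplitude, and

$$\mathcal A_{\rm scal}=0,\qquad\mathcal A_{\rm spin}=-\frac\alpha{2\pi}(I-1).$$

For either spin, the polarization dependence found in [4] is exactly $\frac12(Z_\perp-Z_\parallel)$.

In terms of densities, (4.3) reads

$$\rho^{\otimes\parallel}=-\frac{\partial\rho^{\parallel\parallel}}{\partial k_\perp^2}+\rho^{\mathcal A},\qquad\rho^{\oplus\perp}=-\frac12\frac{\partial(\rho^{\perp\perp}+\rho^{\parallel\parallel})}{\partial k_\perp^2}+\rho^{\mathcal A},\qquad\rho^{\mathcal A}=\frac{e^2m^2}b\,\sigma\delta_{\sigma\sigma'}f_0^2.\tag{4.4}$$

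The derivatives are taken at fixed $s$ and $p$.

### 4.3 The photon-photon and graviton-graviton amplitudes

For two gravitons we parametrize the metric as $g=\exp(\kappa h\,\varepsilon^A)$, with $h=h(x_2,x_4)$. By appendix A, the vertices are

$$\begin{aligned}
V_\perp&=e(2P_1+\gamma\cdot k\,\gamma^1),\qquad V_\parallel=e(2P_3+\gamma\cdot k\,\gamma^3),\\
V_\oplus&=-\kappa\big[P_1^2-P_3^2+\tfrac12\gamma\cdot k\,(\gamma^1P_1-\gamma^3P_3)+\tfrac{ib}2\gamma^2\gamma^1\big],\\
V_\otimes&=-\kappa\big[2P_1P_3+\tfrac12\gamma\cdot k\,(\gamma^1P_3+\gamma^3P_1)+\tfrac{ib}2\gamma^2\gamma^3\big].
\end{aligned}\tag{4.5}$$

The terms with Dirac matrices are omitted for scalars. On-shell, the seagull terms are independent of $k$. Up to such constants, a diagonal entry is $\langle V(k)G_-V(-k)G_+\rangle$, multiplied by $-\frac12$ for spinors.

The Dirac traces are immediate. The matrices $1$, $\gamma^2\gamma^1=-i\hat\sigma$ and $\gamma^4\gamma^3$ preserve $\sigma$, while $\gamma^4\gamma^1$ and $\gamma^2\gamma^3$ flip it. Only the first two interfere, and each value of $\sigma$ occurs twice. With the abbreviation $w=bf_0+k_\perp f_1$, the densities are:

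| | scalar | spinor, $\sigma'=\sigma$ | spinor, $\sigma'=-\sigma$ |
|---|---|---|---|
| $\rho^{\parallel\parallel}/e^2$ | $4p^2f_0^2$ | $(s-4p^2)f_0^2$ | $-k_\perp^2f_0^2$ |
| $\rho^{\perp\perp}/e^2$ | $4f_1^2$ | $-(2f_1-\sigma k_\perp f_0)^2$ | $sf_0^2$ |
| $\rho^{\otimes\otimes}/\kappa^2$ | $4p^2f_1^2$ | $\frac s4f_1^2-p^2(2f_1-\frac\sigma2k_\perp f_0)^2$ | $\frac14(sp^2f_0^2-w^2)$ |
| $\rho^{\oplus\oplus}/\kappa^2$ | $(f_2+p^2f_0)^2$ | $\frac s4p^2f_0^2-(f_2+p^2f_0-\frac\sigma2w)^2$ | $\frac14(sf_1^2-k_\perp^2p^2f_0^2)$ |

The first two rows are a form of the known photon result [10, 11, 12]. The last two give the graviton-graviton amplitude.

It remains to renormalize. Let $Q$ be any of the on-shell quantities $\hat\Pi^{Aa}$, $\Pi^{aa}$ or $\Pi^{AA}(\omega)-\Pi^{AA}(0)$. Below threshold,

$$Q=\int_0^\infty dT\int_0^1du\,(q-q_0).\tag{4.6}$$

For $\hat\Pi^{Aa}$, $q_0$ is the limit of $q$ at $b=k_\perp=s=0$. This implements charge renormalization and supplies the $-1$ in $\mathcal A$. For the diagonal entries, $q_0$ is the value of $q$ at $k_\perp=s=0$ and the given $b$. This removes the seagull terms, and $\Pi^{aa}(0)=0$ by gauge invariance.

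No further subtraction is needed. By (4.2), $e^{m^2T}q$ is $T^{-1}$, $T^{-2}$ or $T^{-3}$ times a power series in $z^2$, $k_\perp^2T$ and $sT$, for the mixed, photon and graviton entries respectively. In the mixed spinor entry there is also a term proportional to $m^2T$ times such a series. At $b=0$ the diagonal entries depend only on $k_\perp^2-s$, by rotation invariance in the $(2,4)$ plane. On-shell, each term of their subtracted series therefore contains the factor $z^2\omega^2T$. In all cases $q-q_0$ is bounded as $T\to0$, and the regulators decouple from (4.6).

The constant $\Pi^{AA}(0)$ is the response to a constant metric, which merely replaces $B^2$ by $B^2g^{11}$. Here $g^{11}=e^{-\kappa h}$ for $\oplus$ and $g^{11}=\cosh\kappa h$ for $\otimes$. In terms of the Euler-Heisenberg Lagrangian,

$$\Pi^{\oplus\oplus}(0)=\frac{\kappa^2}4(B\partial_B)^2\mathcal L^{\rm EH},\qquad\Pi^{\otimes\otimes}(0)=\frac{\kappa^2}2B\partial_B\mathcal L^{\rm EH}.\tag{4.7}$$

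Because the background has a nonzero stress tensor, these constants depend on the parametrization of the metric. The differences $\Pi^{AA}(\omega)-\Pi^{AA}(0)$ do not.

### 4.4 Arbitrary energy and field strength

Above threshold (4.6) diverges at large $T$. Integrating the Landau sum term by term leads to delicate convergence questions already in the photon case [17]. We instead separate finitely many channels from the integral, an idea used for photons in [10, 18].

Call a channel *open* if $M+M'\le\omega$. Let $\mathcal O$ be any finite set of channels containing all open ones. Define

$$E_0=e^{-T\Delta},\qquad E_1=\frac{e^{-T\Delta}-e^{-Tm^2}}T,\qquad E_2=\frac{e^{-T\Delta}-e^{-Tm^2}[1-T(\Delta-m^2)]}{T^2}.$$

These are bounded at $T=0$. For $\Delta>0$, their integrals over $T$ and $u$ are the elementary functions

$$J_0=\int_0^1\frac{du}\Delta,\qquad J_1=-\int_0^1du\,\ln\frac\Delta{m^2},\qquad J_2=\int_0^1du\,\Big(\Delta\ln\frac\Delta{m^2}-\Delta+m^2\Big).$$

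Adding and subtracting these terms in (4.6) gives

$$\boxed{\;Q=\sum_{\mathbf n\in\mathcal O}\sum_{j=0}^2r_{\mathbf nj}J_j(\Delta_{\mathbf n}-i0)+\int_0^\infty\!dT\int_0^1\!du\,\Big[q-q_0-\sum_{\mathbf n\in\mathcal O}\sum_{j=0}^2r_{\mathbf nj}E_j(\Delta_{\mathbf n})\Big].\;}\tag{4.8}$$

We now show that this holds for every $B>0$ and every $\omega>0$ that is not exactly at a threshold. Keep the regulators, fix $k_\perp=\omega$, and start from negative $s$, where (4.8) is only a rearrangement. We must continue it to $s=\omega^2+i0$. First,

$$\frac{\Delta_{\mathbf n}}{u(1-u)}=\frac{M^2}{1-u}+\frac{M'^2}u-s,\qquad\frac{M^2}{1-u}+\frac{M'^2}u\ge(M+M')^2.$$

So for ${\rm Re}\,s\le\omega^2$, each channel outside $\mathcal O$ has ${\rm Re}\,\Delta_{\mathbf n}$ bounded below by a positive constant. Since ${\rm Re}\,\Delta_{\mathbf n}$ increases with $n$ and $n'$, one constant $\delta>0$ works for all of them. We also have

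$${\rm Re}\,\Delta_{\mathbf n}\ge m^2+2bn_<-\omega^2/4.$$

Second, completeness of the Landau levels gives $\sum_{n'}f_j^2=\langle n|P_1^{2j}|n\rangle$, a polynomial in $n$. By the Cauchy-Schwarz inequality, the sum of $|r_{\mathbf nj}|$ over all channels with a given $n_<$ grows at most polynomially in $n_<$.

It follows that the part of (4.1) outside $\mathcal O$ converges geometrically in $n_<$, and is $O(e^{-\delta T})$ at large $T$, uniformly in $u$. All other terms in the square bracket of (4.8) contain the factor $e^{-m^2T}$. The integral is therefore analytic for ${\rm Re}\,s<\omega^2$ and continuous up to $s=\omega^2$, while the finite sum is continued explicitly. At $s=\omega^2$ the regulators decouple as in section 4.3. This proves (4.8).

The integral in (4.8) is real and absolutely convergent, and its integrand is known in closed form from (4.2). The absorptive part comes from the finite sum alone.

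For an open channel define $p_{\mathbf n}>0$ by

$$\sqrt{M^2+p_{\mathbf n}^2}+\sqrt{M'^2+p_{\mathbf n}^2}=\omega.$$

The two zeros of $\Delta_{\mathbf n}(u)$ are then a distance $2p_{\mathbf n}/\omega$ apart. Hence

$${\rm Im}\,(J_0,J_1,J_2)=\frac\pi{\omega p_{\mathbf n}}\big(1,\;2p_{\mathbf n}^2,\;\tfrac43p_{\mathbf n}^4\big),$$

and

$${\rm Im}\,Q=\frac b{8\pi\omega}\sum_{\mathbf n\ \rm open}\frac{\rho_{\mathbf n}(p_{\mathbf n})}{p_{\mathbf n}}.\tag{4.9}$$

### 4.5 Thresholds

At a threshold $\omega_{\mathbf n}=M+M'$, the functions $J_1$ and $J_2$ are continuous, while

$$J_0=\frac{\pi}{\sqrt{MM'(\omega_{\mathbf n}^2-\omega^2-i0)}}+O(1).$$

The singular part of $Q$ is therefore fixed by $\rho_{\mathbf n}(0)$. In the lowest Landau level,

$$f_0^2=e^{-y},\qquad f_1=-\tfrac12k_\perp f_0,\qquad f_2=\big(\tfrac14k_\perp^2-\tfrac12b\big)f_0.$$

With $\hat B=b/m^2$ and $\hat\omega=\omega/m$, we find just below the first thresholds

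$$\begin{aligned}
\hat\Pi^{\otimes\parallel}_{\rm spin}&=\frac\alpha2\,\frac{e^{-2/\hat B}}{\sqrt{4-\hat\omega^2}}+O(1),\\
\hat\Pi^{\oplus\perp}_{\rm scal}&=\frac\alpha4\,\frac{(2+\hat B)\,e^{-2-2/\hat B}}{\sqrt{(1+\hat B)(4+4\hat B-\hat\omega^2)}}+O(1).
\end{aligned}\tag{4.10}$$

The one-loop to tree ratio is thus unbounded at every field strength, so the estimate of a few percent in [4] cannot hold uniformly in the energy. The two spins also differ qualitatively. For scalars $\rho^{\otimes\parallel}\propto p^2$, so $\hat\Pi^{\otimes\parallel}_{\rm scal}$ stays finite at every threshold.

For the spinor loop in the range $2m<\omega<m+\sqrt{m^2+2b}$, only the channel $n=n'=0$, $\sigma=\sigma'=-1$ is open. With $\beta=\sqrt{1-4m^2/\omega^2}$, equation (4.9) gives

$$\begin{aligned}
{\rm Im}\,\Pi^{\parallel\parallel}&=\frac{4\alpha bm^2}{\beta\omega^2}e^{-y},&\qquad{\rm Im}\,\hat\Pi^{\otimes\parallel}&=\frac{\alpha m^2}{\beta\omega^2}e^{-y},\\
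{\rm Im}\,\Pi^{\otimes\otimes}&=\frac{\kappa^2bm^2}{16\pi\beta}e^{-y},&{\rm Im}\,\Pi^{\oplus\oplus}&=\frac{\kappa^2bm^2\beta}{16\pi}e^{-y},
\end{aligned}\tag{4.11}$$

while ${\rm Im}\,\Pi^{\perp\perp}={\rm Im}\,\hat\Pi^{\oplus\perp}=0$. The $\oplus\oplus$ entry thus becomes absorptive at $2m$, before the other two entries of its block.

The results (4.11) satisfy

$${\rm Im}\,\Pi^{\parallel\parallel}\;{\rm Im}\,\Pi^{\otimes\otimes}=\big(\kappa B\omega\;{\rm Im}\,\hat\Pi^{\otimes\parallel}\big)^2.$$

The absorptive part of this block has rank one, as expected from unitarity with a single open channel. This tests (4.3) and the graviton-graviton calculation together.

### 4.6 Limiting cases

**Weak fields.** Expand (4.2) to order $b^2\omega^2$ and put $t=1-v^2$. For both graviton polarizations,

$$q-q_0=\frac{\kappa^2b^2\omega^2}{16\pi^2}e^{-m^2T}\times\begin{cases}\frac7{48}t^2&\text{(scalar)},\\[2pt]\frac34t-\frac7{24}t^2&\text{(spinor)}.\end{cases}$$

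To this order, therefore,

$$\Pi^{AA}(\omega)-\Pi^{AA}(0)=\frac{\kappa^2b^2\omega^2}{1440\pi^2m^2}\times\begin{cases}7&\text{(scalar)},\\31&\text{(spinor)}.\end{cases}\tag{4.12}$$

This can be checked against the Drummond-Hathrell Lagrangian [7], in the conventions of [8]:

$$\mathcal L=\frac{e^2}{180(4\pi)^2m^2}\Big[5RF_{\mu\nu}^2-26R_{\mu\nu}F^{\mu\alpha}F^\nu{}_\alpha+2R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}+24(\nabla^\alpha F_{\alpha\mu})^2\Big].$$

For our metric, the on-shell bilinear parts of the four invariants are $(0,-2,-12,4)\times\kappa^2B^2\omega^2/2$, for either polarization. The bracket equals $62\kappa^2B^2\omega^2$, which reproduces the coefficient 31. The scalar heat kernel coefficient in [8] likewise gives 7.

**Strong fields.** Appendix B yields the compact form

$$\hat\Pi^{\otimes\parallel}_{\rm spin}=\frac\alpha{2\pi}\int_0^\infty\frac{dT}Te^{-m^2T}\int_0^1dv\,\Big[(1+\bar A\coth z+m^2T)e^\phi-\tfrac23-m^2T\Big]\tag{4.13}$$

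for $\omega<2m$. Here $|\phi|\le\omega^2T/4$ and $0\le1+\bar A\coth z\le1$. The latter expression tends to zero as $b\to\infty$ for $v<1$. Dominated convergence then gives

$$\lim_{B\to\infty}\big[\hat\Pi^{\otimes\parallel}_{\rm spin}(\omega)-\hat\Pi^{\otimes\parallel}_{\rm spin}(0)\big]=\frac\alpha{2\pi}\Big[\frac{4\arcsin(\hat\omega/2)}{\hat\omega\sqrt{4-\hat\omega^2}}-1\Big].$$

So although the leading strong field logarithm of [4] does not depend on the energy, the term that follows it does.

## 5 The electric field case

For $B=0$, only the last two components in (3.1) are nonzero. The Euclidean rotation exchanging the $(1,2)$ and $(3,4)$ planes maps this case to the magnetic one, and (4.3) becomes

$$\hat\Pi^{\otimes\perp}=\frac{\partial\Pi^{\perp\perp}}{\partial s}+\mathcal A_E,\qquad\hat\Pi^{\oplus\parallel}=\frac12\frac{\partial(\Pi^{\perp\perp}+\Pi^{\parallel\parallel})}{\partial s}+\mathcal A_E.\tag{5.1}$$

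The derivatives are at fixed $k_\perp$, and $\mathcal A_E$ follows from $\mathcal A$ by $B\to iE$ and $k_\perp^2\leftrightarrow-s$. These relations hold at all energies and field strengths. The representation (4.8) does not carry over, since an electric field has no pair creation threshold.

## 6 Conclusions

Equations (1.2), (2.4) and (2.7) reduce the irreducible one-loop photon-graviton amplitude to flat space QED, for any constant field and any momentum. In a magnetic field, (4.7) and (4.8), together with (4.4) and the table of section 4.3, give every entry of the transverse on-shell mixing matrix. This includes the graviton-graviton entries and covers the whole plane of energies and field strengths.

Two limitations should be kept in mind. First, the singularities (4.10) are properties of the one-loop amplitude on the light cone. The spinor ratio reaches unity only for $|4-\hat\omega^2|\lesssim\alpha^2$. In that window the Coulomb interaction of the pair and the modified photon dispersion relation both matter, so (4.10) does not by itself predict a large conversion probability.

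Second, we have not solved the coupled dispersion relation. At order $\kappa^2$ this also requires the non-transverse metric components and the curvature produced by the background field.

## Appendix A: Expansion of the wave operators

We conjugate both wave operators by $(\det g)^{1/4}$, so that they act on flat $L^2$. The vertex $V$ of a plane wave is defined by writing the perturbation as $e^{ikx/2}Ve^{ikx/2}$. The exponentials then convert the propagators into $K_\pm$.

To first order in $h$, the scalar operator is

$$P_\mu g^{\mu\nu}P_\nu+m^2+\xi R+\tfrac\kappa4\partial^2h^\mu{}_\mu,\qquad R=\kappa\big(\partial_\mu\partial_\nu h^{\mu\nu}-\partial^2h^\mu{}_\mu\big).$$

The photon enters through $P\to P+ea$. The vertices are

$$V_h=-\kappa\,\varepsilon_{\mu\nu}\big[P^\mu P^\nu-\bar\xi(k^2\delta^{\mu\nu}-k^\mu k^\nu)\big],\qquad V_a=2e\,\varepsilon\cdot P.$$

With the symmetric vierbein, the Dirac operator is $\frac i2\gamma^a\{e_a^\mu,P_\mu\}+m$, plus the totally antisymmetric part of the spin connection, which vanishes at first order in $h$. Thus

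$$V_h=-\tfrac i2\kappa\,\varepsilon_{\mu\nu}\gamma^\mu P^\nu,\qquad V_a=ie\,\gamma\cdot\varepsilon.$$

The photon-graviton seagull terms are proportional to $\langle P^\mu G\rangle$ and $\langle\gamma^\mu S\rangle$, and both vanish.

For $g=\exp(\kappa h\varepsilon^A)$ the determinant is one and the metric is diagonal in a fixed basis. The antisymmetric spin connection then vanishes exactly. With $a,c\in\{1,3\}$, the operator $\gamma\cdot P$ is replaced by

$$\gamma^a\big(e^{-\kappa h\varepsilon^A/2}\big)_{ac}P_c+\gamma^2P_2+\gamma^4P_4.$$

Put $\mathcal V=\varepsilon^A_{ac}\gamma^aP_c$. The linear vertex of the squared operator is $-\frac\kappa2\big(\{\gamma\cdot P,\mathcal V\}+\gamma\cdot k\,\mathcal V\big)$, and

$$\{\gamma\cdot P,\mathcal V\}=2\varepsilon^A_{ac}P_aP_c+ib\,\gamma^2\gamma^a\varepsilon^A_{a1}.$$

This gives the graviton vertices in (4.5). The photon vertices follow in the same way, starting from $e\gamma^a$.

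Since $h$ commutes with $P_1$ and $P_3$, the quadratic terms contain it only through $h^2$. For $h=e^{ikx}+e^{-ikx}$, the bilinear part of $h^2$ is constant. The scalar curvature is $R=-\frac12\kappa^2(\partial h)^2$, whose bilinear part vanishes on-shell. The seagull terms are therefore independent of $k$, as stated.

## Appendix B: Comparison with the worldline integrals

We verify (4.3) independently from the integrands (4.3) and (4.4) of [4]. Define

$$S_B=\frac{\sinh zv}{\sinh z},\qquad S_F=\frac{\cosh zv}{\cosh z},\qquad A_F=\frac{\sinh zv}{\cosh z}.$$

Let $\iint$ denote $\int_0^\infty\frac{dT}Te^{-m^2T}\int_0^1dv$, with the charge renormalization subtraction understood. For the spinor loop, the photon amplitudes are [9]

$$\Pi^{aa}=\frac\alpha{2\pi}\iint\frac z{\tanh z}\,e^\phi\,(k_\perp^2N_a-s\tilde N_a),$$

$$\tilde N_\parallel=v^2-1,\qquad N_\parallel=\tilde N_\perp=vS_B-S_F,\qquad N_\perp=S_B^2-S_F^2-(\bar A+\tanh z)^2+A_F^2.$$

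On-shell, therefore,

$$Z_a=-\frac\alpha{2\pi}\iint\frac z{\tanh z}\,e^\phi\big[N_a+y\bar A(N_a-\tilde N_a)\big].$$

Comparing term by term, the two amplitudes of [4] are

$$\hat\Pi^{Aa}=\tfrac12Z_a+\mathcal N,\qquad\mathcal N=\frac\alpha{4\pi}\iint(1+\bar A\coth z)\,e^\phi.$$

Our result (4.3) is thus equivalent to $\mathcal N-\frac12Z_\parallel=\mathcal A$. To see this, use the on-shell identities

$$\begin{aligned}
\partial_v(v\bar Ae^\phi)&=\big[\bar A+zvS_B+yzv\bar A(S_B-v)\big]e^\phi,\\
\partial_v\big((S_B-v)e^\phi\big)&=\big[z\chi_v-1+yz(S_B-v)^2\big]e^\phi,\\
2T\partial_T\phi&=yz\big[\bar A^2-(S_B-v)^2\big].
\end{aligned}$$

The first two have no boundary terms at $v=0,1$. The first identity gives

$$\mathcal N-\tfrac12Z_\parallel=\frac\alpha{4\pi}\iint(1-z\chi_v-yz\bar A^2)\,e^\phi.$$

The other two turn this into

$$-\frac\alpha{2\pi}\int_0^\infty dT\,e^{-m^2T}\int_0^1dv\,\partial_Te^\phi=-\frac\alpha{2\pi}(I-1),$$

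as required. For the scalar loop, the first identity alone gives $\mathcal N=\frac12Z_\parallel$ for the corresponding scalar integrands. Finally, $\hat\Pi^{\otimes\parallel}=2\mathcal N-\mathcal A$, which is (4.13).
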